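\documentclass[preprint,aps,prb]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\begin{document}
\title{Ghost-free mixed ultrasoft/normconserved pseudopotentials:\\
existence, cost and limiting accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mixed ultrasoft/normconserved pseudopotential scheme is extended so
that it avoids ghost states, for any number of reference energies,
whenever any Hermitian pseudopotential with positive overlap can do so.
i) A small matrix of all-electron data decides whether a ghost-free
pseudopotential exists. If it does, one exists for every choice of
pseudo-wave-functions. ii) At fixed local potential, and for references
that skip no level, $g$ ghosts are then removed by $g$ additional
projectors, and no fewer suffice. iii) When a core shell is left out,
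only a limited number of references can be matched in a valence window.
The best attainable accuracy is determined, including its constant, in
the limit of a narrow window. The results are proved for the radial
Schr\"odinger equation and illustrated in closed form for the Coulomb
potential.
\end{abstract}
\maketitle

Ultrasoft (US) pseudopotentials~\cite{Va90} owe their efficiency to soft
wave-functions, and much of it is lost if semicore shells must be added
to suppress ghost states. Stokbro~\cite{St96} proposed to keep
normconservation (NC) in the soft angular channels and to let one of them
supply the local potential, and showed that this works for rhodium. The
recipe rests on the analysis of Gonze, Stumpf and Scheffler~\cite{GoStSc91},
which concerns a single Kleinman-Bylander projector~\cite{KlBy82}.
Present US, projector-augmented-wave~\cite{Bl94} and optimized
NC~\cite{Ha13} potentials have several projectors per channel. That test
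then does not apply~\cite{Ha13}, and ghosts are looked for afterwards and
removed by tuning parameters~\cite{Ha13,Se18}. This remains so for the
recent dynamical pseudopotentials~\cite{QuChMa26}. Ghosts are usually
ascribed to the separable form. Bl\"ochl and F\"orst~\cite{BlFo12} have
observed that the pole of an omitted semicore state can also induce them,
as it does in linearized all-electron methods~\cite{Go93}. I know of no
criterion that tells when tuning can succeed.

This report gives a necessary and sufficient criterion, together with
constructions that succeed whenever it holds. They accept any mixture of
US and NC channels, and change neither the pseudo-wave-functions nor the
augmentation functions. I first review the US scheme in a form suited to
counting states. I then derive the criterion, the least number of
projectors at fixed local potential, and the limit on the accuracy
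without semicore shells. An exactly solvable example comes last.

The tools are classical: the pole expansion of $R$-matrix
theory~\cite{WiEi47}, Loewner matrices~\cite{Do74}, the Rayleigh-Ritz
principle, and the moment problem~\cite{Ak65}. A barrier in the local
potential was used by Ramer and Rappe~\cite{RaRa99} to improve
transferability. Adding projectors~\cite{Bl90}, and using repulsive ones
to displace unwanted states~\cite{PhKl59}, are also old ideas. What is new
is the exact conditions and the matching upper and lower bounds.

Fix an angular momentum $l$ and a radius $R$ outside which the pseudo and
all-electron problems coincide. I use Rydberg units and real radial
functions (multiplied by $r$), with scalar products over $(0,R)$. Let $\D$
consist of the functions with $u(0)=0$ and square-integrable derivative,
and $\D_0$ of those that also have $u(R)=0$. By a \emph{pseudopotential} I
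mean any pair of bounded symmetric operators, a screened potential $W$ and
an overlap $S\ge{\rm const}>0$. It need not be separable. Define
\begin{equation}
F_E(u,f)=T(u,f)+\la u|W-ES|f\ra,\qquad
T(u,f)=\int_0^R\Big(u'f'+\frac{l(l+1)}{r^2}uf\Big)dr .
\end{equation}
The all-electron atom has $S=1$ and $W=V(r)$ with $rV$ bounded; its form is
finite on $\D$ by Hardy's inequality. In both cases $u$ is a regular
solution at energy $E$ when
\begin{equation}
F_E(u,f)=u'(R)f(R)\qquad\mbox{for all }f\in\D .
\label{eq:sol}
\end{equation}
The solutions in $\D_0$ form a complete $S$-orthonormal set $e_j$, with
\emph{hard-wall levels} $\lambda_1\le\lambda_2\le\dots\to\infty$. The number
$N(E)$ of levels below $E$ is the \emph{index} of $F_E$ on $\D_0$, that is,
the largest dimension of a subspace on which $F_E$ is negative definite.

If $E$ is not a level, there is one solution $u_E$ with $u_E(R)=1$, and
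$L(E)=u_E'(R)$ is the logarithmic derivative. Applying
Eq.~(\ref{eq:sol}) to two solutions in both orders gives
$L(E')-L(E)=(E-E')\la u_E|S|u_{E'}\ra$ and
$\la e_j|S|u_E\ra=e_j'(R)/(E-\lambda_j)$. Parseval's identity then yields
\begin{equation}
L(E')-L(E)=\sum_jw_j\Big(\frac1{\lambda_j-E}-\frac1{\lambda_j-E'}\Big),
\qquad w_j=e_j'(R)^2 .
\label{eq:pole}
\end{equation}
From now on $L$, $N$, $\lambda_j$ and $w_j$ refer to the all-electron atom,
whose levels are simple and have $w_j>0$. Pseudo quantities carry a tilde.

The references are all-electron solutions $\psi_i$ at energies
$\eps_1<\dots<\eps_n$, with $\psi_i(R)=1$ and $L_i=\psi_i'(R)$. A
pseudopotential \emph{reproduces} them if it has solutions $\phi_i$ at the
same energies, with the same value and slope at $R$ and with
$\la\phi_i|S|\phi_i\ra=\la\psi_i|\psi_i\ra$. These are the usual conditions
of the NC and US schemes. By Eq.~(\ref{eq:sol}) they fix two matrices,
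\begin{align}
\la\phi_i|S|\phi_j\ra&=\la\psi_i|\psi_j\ra\equiv O_{ij},\qquad
O_{ij}=\frac{L_i-L_j}{\eps_j-\eps_i}\quad(i\ne j),\label{eq:O}\\
F_E(\phi_i,\phi_j)&=(\eps_i-E)O_{ij}+L_i\equiv G_{ij}(E).\label{eq:G}
\end{align}
Here $O$ is positive definite and $G$ is symmetric.

Suppose that $c$ core states of the channel are to be removed. By Sturm's
theorem $\psi_i$ has $N(\eps_i)$ nodes in $(0,R)$, of which
$\nu_i=N(\eps_i)-c\ge0$ are valence nodes. The number of ghosts below
$\eps_i$ is
\begin{equation}
g_i=\tilde N(\eps_i)-\nu_i ,
\end{equation}
and the pseudopotential is \emph{ghost-free} if no $g_i$ is positive. The
hard wall is only a counting device. Writing $u=u(R)\phi_i+z$ with
$z\in\D_0$ gives
\begin{equation}
F_{\eps_i}(u,u)=L_i\,u(R)^2+F_{\eps_i}(z,z).
\label{eq:split}
\end{equation}
The first term is the same as for the all-electron atom, and $z$ does not
couple to anything outside the sphere. Thus, whatever the surroundings,
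replacing the all-electron interior of one $(l,m)$ channel by the
pseudopotential changes the number of states below $\eps_i$ by exactly
$g_i-c$.

Vanderbilt's construction starts from a bounded local potential $v$ and
linearly independent pseudo-wave-functions $\phi_i\in\D$, with
$\phi_i(R)=1$, $\phi_i'(R)=L_i$ and $T\phi_i$ square integrable. Put
$\chi_i=(\eps_i-T-v)\phi_i$, $B_{ij}=\la\phi_i|\chi_j\ra$ and
$q_{ij}=O_{ij}-\la\phi_i|\phi_j\ra$. If $B$ is invertible, the span of the
$\chi_i$ contains projectors $\beta_i$ with
$\la\beta_i|\phi_j\ra=\delta_{ij}$, and
\begin{equation}
W=v+\sum_{ij}|\beta_i\ra(B_{ij}+\eps_jq_{ij})\la\beta_j|,\qquad
S=1+\sum_{ij}|\beta_i\ra q_{ij}\la\beta_j| .
\label{eq:us}
\end{equation}
Integration by parts gives
$B_{ij}+\eps_jq_{ij}=G_{ij}(0)-T(\phi_i,\phi_j)-\la\phi_i|v|\phi_j\ra$, so
$W$ is symmetric. The references are reproduced because
$\chi_j=\sum_i\beta_iB_{ij}$. In a mixed scheme the NC channels are those
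with $q=0$.

The criterion uses all-electron data only. For a vector
$a=(a_1,\dots,a_n)$ write $\sigma=\sum_ia_i$. Let $M(E)$ be the number of
nonpositive eigenvalues of $G(E)$ restricted to the $(n-1)$-dimensional
space $\sigma=0$.

\medskip\noindent\textbf{Theorem 1.} \emph{(a) Every pseudopotential that
reproduces the references has $\tilde N(E)\ge M(E)$ for all $E$.}

\emph{(b) Let any $v$, any pseudo-wave-functions $\phi_i$ and a finite set
of energies $E$ be given. There is a smooth barrier $b(r)\ge0$, vanishing
for $r\ge R$, such that for all large $t$ the construction~(\ref{eq:us})
with local potential $v+tb$ is well defined, has $S>0$, and has
$\tilde N(E)=M(E)$ at these energies.}

\emph{Hence the references can be reproduced without ghosts if and only if}
\begin{equation}
M(\eps_i)\le\nu_i,\qquad i=1,\dots,n.
\label{eq:crit}
\end{equation}

To prove (a), note that by Eq.~(\ref{eq:G}) there is an $M(E)$-dimensional
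space of functions $x=\sum a_j\phi_j\in\D_0$ on which $F_E\le0$. If
$\tilde N(E)<M(E)$, some nonzero $x$ in this space is $S$-orthogonal to all
hard-wall states below $E$. Its eigenfunction expansion then shows that it
is itself a hard-wall state at $E$. So for all $f\in\D_0$,
\[
0=F_E(x,f)=\Big\la\sum_ja_j(\eps_j-E)\phi_j\Big|S\Big|f\Big\ra .
\]
Since $\D_0$ is dense, $S$ is invertible and the $\phi_j$ are independent,
$a_j(\eps_j-E)=0$ for each $j$. At most one $a_j$ is then nonzero, and
$\sigma=0$ gives $x=0$, a contradiction.

For (b), take $0<b\le1$ on $(0,R)$. As $t\to\infty$ we have
$-\chi_i/t\to b\phi_i$, and $-B/t$ tends to the positive definite matrix
$\la\phi_i|b|\phi_j\ra$. So $B$ becomes invertible, the $\beta_i$ tend to
the dual basis in the span of the $b\phi_j$, and $S$ tends in norm to a
limit $S_b$. Decompose any function as
\begin{equation}
u=\sum_ja_j\phi_j+z,\qquad a_j=\la\beta_j|u\ra,\qquad\la\beta_j|z\ra=0 .
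\end{equation}
For $b=1$ the limiting decomposition is orthogonal, so that
$\la u|S_b|u\ra=a^TOa+\la z|z\ra$ and $S_b$ is strictly positive. As $S_b$
depends continuously on the functions $b\phi_j$, this persists when the
edge of the barrier is rounded off over a short enough distance. Fix such
a $b$. Then $S>0$ for large $t$. (If $q\ge0$, any $b$ will do.)

Whenever $z$ is orthogonal to all projectors, Eqs.~(\ref{eq:sol}) and
(\ref{eq:G}) give
\begin{equation}
F_E(u,u)=a^TG(E)a+2\sum_ja_j\big[(\eps_j-E)\la\phi_j|z\ra+L_jz(R)\big]
+T(z,z)+\la z|v+tb-E|z\ra .
\label{eq:dec}
\end{equation}
Let $\|z\|_*^2=\la z|z\ra+z(R)^2$. The infimum of $T(z,z)+t\la z|b|z\ra$
over all $z\in\D$ with $\|z\|_*=1$ tends to infinity with $t$. Otherwise
there would be a normalized sequence with $\int z'^2$ bounded and
$\la z|b|z\ra\to0$. By the Arzel\`a-Ascoli theorem a subsequence would
converge uniformly, to a limit that is both zero and normalized. The cross
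term in Eq.~(\ref{eq:dec}) is bounded by $2C|a|\,\|z\|_*$, with $C$
independent of $t$. Therefore, for every $\eta>0$ and all large $t$,
\begin{equation}
F_E(u,u)\ge a^TG(E)a-\eta|a|^2+\eta^{-1}\big[\la z|z\ra+z(R)^2\big],
\label{eq:est}
\end{equation}
uniformly for $E$ in a bounded set.

For $u\in\D_0$ we have $z(R)=-\sigma$. The matrix $G(E)$ is positive
definite on a subspace of $\{\sigma=0\}$ of dimension $n-1-M(E)$. Adjoin one
vector with $\sigma=1$ and call the resulting space $Y$. For small $\eta$
the form $a^TGa-\eta|a|^2+\sigma^2/\eta$ is positive definite on $Y$, because
the new diagonal element diverges while the other elements converge. So
$F_E$ is positive definite on $\{u\in\D_0:a\in Y\}$, which has codimension
at most $M(E)$. This gives $\tilde N(E)\le M(E)$, and (a) gives equality.
$\square$

\medskip
Adjusting the local potential, the remedy recommended in
Ref.~\cite{Ha13}, thus works exactly when Eq.~(\ref{eq:crit}) holds. When it
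fails, releasing the norm, adding projectors or giving up the separable
form cannot help. Nor can a smaller core radius, since a pseudopotential
for a smaller radius is also one for $R$.

The criterion always holds for $n=1$. It also holds for every $n$ in a
channel without core states, such as the $d$-channel of the $3d$ metals,
because the proof of (a) applies to the all-electron atom and gives
$M\le N$. For two references, as in the $d$-channel of Ref.~\cite{St96},
the restricted matrix is the single number
$(\eps_1-E)(O_{11}-O_{12})+(\eps_2-E)(O_{22}-O_{12})$. With $\nu_1=0$ the
criterion becomes
\begin{equation}
O_{11}<O_{12}\quad(\nu_2=0),\qquad\qquad O_{12}<O_{22}\quad(\nu_2\ge1).
\label{eq:two}
\end{equation}
In either case $O_{22}\le O_{12}$ forces a ghost below $\eps_1$.

A barrier in $v$ is felt by all channels, including those without
projectors. The economy of the mixed scheme comes from taking for $v$ the
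potential of a soft channel, so it is better to leave $v$ alone. I now show
what this costs. The number of projectors of a pseudopotential is the
dimension of the space spanned by the ranges of $W-v$ and $S-1$. Say that
the references \emph{skip no level} if $\nu_1=0$ and, for each $i<n$, either
$\nu_{i+1}=\nu_i$, or $\nu_{i+1}=\nu_i+1$ and $L_{i+1}\ge L_i$. This means
that the phase ${\rm arccot}\,L$, followed continuously, advances by at most
$\pi$ between neighbouring references.

\medskip\noindent\textbf{Theorem 2.} \emph{Suppose the references skip no
level. Then $0\le g_1\le\dots\le g_n$ for every pseudopotential that
reproduces them. Suppose also that Eq.~(\ref{eq:crit}) holds, and that the
construction~(\ref{eq:us}) for given $v$ and $\phi_i$ has $S>0$ and $g=g_n$
ghosts. Then the least number of projectors of a ghost-free pseudopotential
with the same $v$ and $\phi_i$ is exactly $n+g$. It is attained without
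changing $S$ or the augmentation charge.}

\medskip
For the first statement let $X$ be either $\D$ or the span of the $\phi_j$,
and let $I_i$ be the index of $F_{\eps_i}$ on $X\cap\D_0$. Since $F_E$
decreases with $E$, $I_{i+1}\ge I_i$. By Eq.~(\ref{eq:split}) the form
$\Phi_i(u)=F_{\eps_i}(u,u)-L_iu(R)^2$ has index $I_i$ on $X$, and it is
nonpositive on a subspace of dimension $I_i+1$. If $L_{i+1}\ge L_i$, then
$\Phi_{i+1}(u)<\Phi_i(u)$ for $u\ne0$, and so $I_{i+1}\ge I_i+1$. Hence
$I_i-\nu_i$ is nonnegative and nondecreasing. The choice $X=\D$ gives the
claim. In particular a ghost-free pseudopotential has no missing states.

To construct the additional projectors, write $F=F_{\eps_n}$ and let $X_0$
be the span of the $\phi_j-\phi_n$. The other choice of $X$ shows that $F$
has at least $\nu_n$ negative eigenvalues on $X_0$. By Eq.~(\ref{eq:crit})
it has at most $\nu_n$ nonpositive ones. So $F$ is nondegenerate on $X_0$,
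with index $\nu_n$. For $z\in\D_0$ we have
$F(\phi_j,z)=(\eps_j-\eps_n)\la\phi_j|S|z\ra$, and the $F$-orthogonal
complement of $X_0$ in $\D_0$ is therefore
\[
Z=\{z\in\D_0:\ \la\phi_j|S|z\ra=0\ \mbox{for}\ j<n\}.
\]
The index of $F$ on $\D_0=X_0\oplus Z$ is $\nu_n+g$, so on $Z$ it is $g$.
Choose $z_1,\dots,z_g\in Z$ with
$F(z_\alpha,z_{\alpha'})=-\delta_{\alpha\alpha'}$. They may be taken smooth
and zero near $0$ and $R$, because such functions are dense in $\D_0$ and
remain dense under finitely many continuous linear constraints. Now set
\begin{equation}
p_\alpha=(T+W-\eps_nS)z_\alpha,\qquad
W'=W+2\sum_{\alpha=1}^g|p_\alpha\ra\la p_\alpha| .
\label{eq:fix}
\end{equation}
For all $u\in\D$, $\la p_\alpha|u\ra=F(z_\alpha,u)$. This vanishes for
$u=\phi_j$, so the references are still reproduced. Any $u\in\D_0$ can be
written as $\sum_\alpha\kappa_\alpha z_\alpha+f$ with $F(z_\alpha,f)=0$. The
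added term changes $F(u,u)$ from $-|\kappa|^2+F(f,f)$ to
$+|\kappa|^2+F(f,f)$. The index drops by exactly $g$, and all $g_i$ vanish.

Conversely, take a ghost-free pseudopotential $(W'',S'')$ with the same $v$
and $\phi_i$, whose projectors span a space $\mathcal P$ of dimension $m$.
Then $\chi_j=[W''-v-\eps_j(S''-1)]\phi_j$ lies in $\mathcal P$, and so do the
$\beta_j$. The functions $\sum a_j\phi_j+z$ with $z\in\D$ orthogonal to
$\mathcal P$ therefore form a subspace of codimension $m-n$ in $\D$. On this
subspace Eq.~(\ref{eq:dec}) with $t=0$ holds for both $(W,S)$ and
$(W'',S'')$, so the two forms agree. Their indices on $\D_0$ then differ by
at most $m-n$, which gives $g\le m-n$. $\square$

\medskip
It remains to find how accurate a ghost-free pseudopotential can be when a
core shell is left out. Exact matching at reference energies is now no
longer required. Let $c\ge1$, and let $I=[E_-,E_+]$, with
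$\lambda_c<E_-<E_+<\lambda_{c+1}$, be a valence window. Define
\[
\delta(I)=\inf\ \max_{E\in I}|\tilde L(E)-L(E)| ,
\]
where the infimum runs over all pseudopotentials with no hard-wall level at
or below $E_+$. For $\lambda_c<E_0<\lambda_{c+1}$, Eq.~(\ref{eq:pole}) gives
the expansion
\begin{equation}
L(E_0)-L(E_0+s)=\sum_{p\ge0}m_ps^{p+1},\qquad
m_p=\sum_j\frac{w_j}{(\lambda_j-E_0)^{p+2}} .
\label{eq:mom}
\end{equation}
Put $H_k=\det(m_{i+j+1})_{0\le i,j\le k}$ and $H_{-1}=1$.

\medskip\noindent\textbf{Theorem 3.} \emph{(a) For every window,
$\delta(I)>0$. There is an integer $d\ge0$ with}
\begin{equation}
\frac{w_c\prod_{i=1}^d(\lambda_{c+i}-\lambda_c)^2}{(E_+-\lambda_c)^{2d+3}}
>\sum_{j>c+d}\frac{w_j}{(\lambda_j-E_+)^3},
\label{eq:d}
\end{equation}
\emph{and any $d+2$ references in $I$ force a ghost below the lowest of
them.}

\emph{(b) There is a first index $k$ with $H_k\le0$. With
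$\gamma=-H_k/H_{k-1}$,}
\begin{equation}
\delta\big([E_0-\Delta,E_0+\Delta]\big)
=\frac{\gamma+o(1)}{2^{2k+1}}\,\Delta^{2k+2}\qquad(\Delta\to0).
\label{eq:sharp}
\end{equation}
\emph{This accuracy is reached by the form~(\ref{eq:us}) with $k+1$
projectors and a suitable local potential.}

\medskip
The lower bounds follow from one identity. Take a real polynomial $P$ of
degree at most $d$ and $2d+3$ nodes $E_\alpha\in I$, repetitions allowed.
Let $J$ be the divided difference of $-P^2L$ on these nodes. It annihilates
polynomials of degree up to $2d+1$, and $P(E)^2/(\lambda-E)$ differs from
$P(\lambda)^2/(\lambda-E)$ by such a polynomial. Hence Eq.~(\ref{eq:pole})
gives
\begin{equation}
J=\sum_j\frac{w_jP(\lambda_j)^2}{\prod_\alpha(\lambda_j-E_\alpha)} .
\label{eq:J}
\end{equation}
Levels below the window contribute with a negative sign, because the number
of nodes is odd. A pseudopotential with no level up to $E_+$ has
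$\tilde J\ge0$.

For (a), the left side of Eq.~(\ref{eq:d}) diverges with $d$, since
$\lambda_j\to\infty$, while the right side tends to zero. So $d$ exists.
Choose $P(E)=\prod_{i=1}^d(\lambda_{c+i}-E)$. In Eq.~(\ref{eq:J}) the terms
$c<j\le c+d$ vanish and the core terms are negative. The term $j=c$ has at
least the magnitude of the left side of Eq.~(\ref{eq:d}). For $j>c+d$ we
have $|P(\lambda_j)|\le(\lambda_j-E_+)^d$, so these terms add up to at most
the right side. Thus $J<0$ for every choice of nodes. For distinct nodes
$\tilde J-J\ge|J|$ is a fixed linear combination of values of $\tilde L-L$,
which proves $\delta(I)>0$.

Given $d+2$ references in $I$, define $a_i$ by
$\sum_ia_i/(\lambda-\eps_i)=P(\lambda)/\prod_i(\lambda-\eps_i)$. Then
$\sigma=0$, and expanding $\sum a_i\psi_i$ in the $e_j$ gives
\[
a^TG(\eps_1)a=\sum_j\frac{w_j(\lambda_j-\eps_1)P(\lambda_j)^2}
{\prod_i(\lambda_j-\eps_i)^2}.
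\]
This is $J$ with the node $\eps_1$ taken once and the others twice. It is
negative, so $M(\eps_1)\ge1>\nu_1$, and Theorem 1 gives the ghost.

For (b), put all nodes at $E_0$ and write
$P(E)=\sum_{i=0}^d\pi_i(E-E_0)^{d-i}$. Equation~(\ref{eq:J}) becomes
$J=\sum_{ij}\pi_i\pi_jm_{i+j+1}$. By (a) this can be negative, so some
leading minor $H_k$ is not positive. Let $k$ be the first such index, and use
the identity with $k$ in place of $d$. The leading $k\times k$ block is
positive definite, and the minimum of $J$ subject to $P(E_0)=\pi_k=1$ is the
Schur complement $H_k/H_{k-1}=-\gamma$. Keep the minimizing $P$.

Now move the nodes to the $2k+3$ extrema in $|s|\le\Delta$ of the monic
Chebyshev polynomial
$C(s)=2^{-2k-1}\Delta^{2k+2}\cos[(2k+2)\arccos(s/\Delta)]$, where
$s=E-E_0$. Then $J=-\gamma+o(1)$. The divided difference of $C$ equals one,
and its coefficients alternate in sign together with $C$. Their absolute
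values therefore sum to $2^{2k+1}\Delta^{-2k-2}$. Since $P^2=1+o(1)$ on the
window,
\[
\gamma+o(1)\le\tilde J-J\le[1+o(1)]\,2^{2k+1}\Delta^{-2k-2}
\max_I|\tilde L-L| .
\]
The $o(1)$ terms do not depend on the pseudopotential, so this is the lower
bound in Eq.~(\ref{eq:sharp}).

For the upper bound I first find a rational function $L_0$ with the required
error. Let $m_p'$ be the coefficients in Eq.~(\ref{eq:mom}) for $L-\gamma C$
in place of $L$. As $\Delta\to0$, $m_p'\to m_p$ for $p\le2k$, while
$m'_{2k+1}=m_{2k+1}+\gamma$ and the higher coefficients are unchanged. The
three matrices
\[
(m_{i+j+1})_{i,j<k},\qquad(m_{i+j+2})_{i,j<k},\qquad(m_{i+j})_{i,j\le k}
\]
are positive definite, the first by the choice of $k$ and the others because
Eq.~(\ref{eq:mom}) makes them Gram matrices of independent vectors. For small
$\Delta$ the same holds with $m'$ in place of $m$.

By the Gauss quadrature theorem~\cite{Ak65}, positivity of the first matrix
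gives $k$ distinct real nodes $\xi_\alpha$ and weights $\tau_\alpha>0$,
continuous in the data, with
$m_p'=\sum_\alpha\tau_\alpha\xi_\alpha^{p-1}$ for $1\le p\le2k$. Applying the
second matrix to the Lagrange polynomials of the nodes shows $\xi_\alpha>0$.
Set $\rho_\alpha=\tau_\alpha/\xi_\alpha$ and
$\rho_0=m_0'-\sum_{\alpha\ge1}\rho_\alpha$. Applying the third matrix to
$\prod_\alpha(\xi-\xi_\alpha)$ shows $\rho_0>0$. Define
\begin{equation}
L_0(E)=L(E_0)-\gamma C(0)-\rho_0s-\sum_{\alpha=1}^k\frac{\rho_\alpha s}{1-\xi_\alpha s}
={\rm const}-\rho_0E-\sum_{\alpha=1}^k\frac{\omega_\alpha}{\mu_\alpha-E},
\end{equation}
where $\omega_\alpha=\rho_\alpha/\xi_\alpha^2>0$ and
$\mu_\alpha=E_0+1/\xi_\alpha$. For small $\Delta$ the poles lie above the
window.

The function $L_0$ agrees with $L-\gamma C$ through order $s^{2k+1}$, and its
next coefficient is $\sum_\alpha\rho_\alpha\xi_\alpha^{2k+1}$. At $\Delta=0$
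the matrix $(\sum_\alpha\rho_\alpha\xi_\alpha^{i+j+1})_{i,j\le k}$ is singular
and differs from $(m_{i+j+1})_{i,j\le k}$ only in its last diagonal element.
That element must then be $m_{2k+1}+\gamma$. By continuity
$L-L_0=\gamma C+o(\Delta^{2k+2})$ uniformly on the window, which is the error
stated in Eq.~(\ref{eq:sharp}).

To realize $L_0$, take $n=k+1$ distinct energies $\eps_i\in I$ and replace
the all-electron data by
\[
L_i=L_0(\eps_i),\qquad
O_{ij}=\rho_0+\sum_\alpha\frac{\omega_\alpha}{(\mu_\alpha-\eps_i)(\mu_\alpha-\eps_j)} .
\]
The $n$ linear forms $\sigma$ and $y_\alpha=\sum_ia_i/(\mu_\alpha-\eps_i)$
are independent. Indeed, if all vanish, the numerator of
$\sum_ia_i/(\lambda-\eps_i)$ has $k$ zeros and degree less than $k$, so
$a=0$. Hence $O$ is positive definite. It also obeys the off-diagonal
relation in Eq.~(\ref{eq:O}), and the proof of Theorem 1 used no other
property of the data. Substitution in Eq.~(\ref{eq:G}) gives
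\begin{equation}
a^TG(E)a=\sigma^2L_0(E)+\sum_\alpha\omega_\alpha(\mu_\alpha-E)\,\zeta_\alpha^2,
\qquad\zeta_\alpha=y_\alpha-\frac{\sigma}{\mu_\alpha-E}.
\end{equation}
Thus $M(E_+)=0$, and for large $t$ the proof of Theorem 1(b) makes $F_E$
positive definite on $\D_0$ for all $E\le E_+$. As in Eq.~(\ref{eq:split}),
$\tilde L(E)$ is then the minimum of $F_E(u,u)$ subject to $u(R)=1$. The
trial function with $z=0$, $\sigma=1$ and $\zeta_\alpha=0$ gives
$\tilde L\le L_0$. In the other direction, use Eq.~(\ref{eq:est}) with
$z(R)=1-\sigma$ and $|a|^2\le C'(\sigma^2+\sum_\alpha\zeta_\alpha^2)$. For
small $\eta$,
\[
\tilde L(E)\ge\min_\sigma\big[(L_0(E)-C'\eta)\sigma^2+(1-\sigma)^2/\eta\big]
=L_0(E)-O(\eta).
\]
So $\tilde L\to L_0$ uniformly on $I$ as $t\to\infty$. $\square$

\medskip
Normconservation makes the scattering correct to first order in the energy,
and Shirley \emph{et al.}~\cite{Sh89} extended this to second order.
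Theorem 3 shows where the sequence ends. If $\gamma>0$, then $J<0\le\tilde J$
with all nodes at $E_0$, and no ghost-free pseudopotential is correct through
order $2k+2$. If $L''(E_0)>0$, then $k=0$ and second order is already out of
reach. The optimal construction fits slightly altered scattering data. In
this it resembles the node-reduced partial waves of Ref.~\cite{BlFo12}.

Both outcomes of the criterion occur for the $s$-channel of $V=-2/r$, with
$1s$ as the core state. Take the $2s$ and $3s$ states as references,
\[
\psi_1\propto r(2-r)\,{\rm e}^{-r/2},\quad\eps_1=-\tfrac14,\qquad
\psi_2\propto r(27-18r+2r^2)\,{\rm e}^{-r/3},\quad\eps_2=-\tfrac19 .
\]
For $R=3$ and $R=4$ each has one node inside the sphere, so
$\nu_1=\nu_2=0$. The integrals are elementary and are listed in
Table~\ref{tab}. For $R=4$, $O_{11}=({\rm e}^4-45)/8$ is less than
$O_{12}=84/65$. By Eq.~(\ref{eq:two}) every pair of pseudo-wave-functions, US
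or NC, then admits a ghost-free two-projector potential. For $R=3$,
$O_{22}=(27{\rm e}^2-195)/4$ is less than $O_{12}=6/5$. Every pseudopotential
that reproduces the two states then has a ghost below $2s$.

Approximate matching is limited as well. At $R=3$ the $4s$ state also has
one node inside the sphere, and it gives $L(-1/16)=125/204$. The value
$L(-1/9)=2/3$ then lies $1/306$ below the chord of $L$ over $[-1/4,-1/16]$.
Equation~(\ref{eq:J}) with $P=1$ shows that a ghost-free $\tilde L$ is
concave. Its error must therefore reach $1/612$~a.u.\ somewhere in this
window.

The theorems concern the nonrelativistic radial equation with a fixed
screened potential, and energies up to the highest reference or the top of
the window. The lower bounds in Theorems 1 and 3 hold, with the same proofs,
if finitely many auxiliary components are appended to the wave-function.
They therefore cover the dynamical pseudopotentials of Ref.~\cite{QuChMa26}
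when the bath is Hermitian, but not otherwise. I have made no numerical
calculations. The plane-wave convergence of the modified operators, and their
behaviour under self-consistent screening, remain to be tested.

In conclusion, whether a semicore shell can be left out without ghosts is
decided by an $(n-1)\times(n-1)$ matrix of all-electron data, before any
pseudization. When it can, the mixed US/NC scheme is made ghost-free with its
pseudo-wave-functions and augmentation functions intact. This takes either a
barrier and no additional projector or, under the conditions of Theorem 2,
the original local potential and the least possible number of additional
projectors. Equation~(\ref{eq:sharp}) gives the scattering accuracy beyond
which the core radius must be enlarged or the shell included.

\begin{table}[h]
\caption{The two-reference criterion for the $2s$ and $3s$ states of the
Coulomb potential, in atomic units. Decimals are rounded values of closed
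expressions.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccccl}
$R$ & $L_1$ & $L_2$ & $O_{11}$ & $O_{12}$ & $O_{22}$ & ghost state\\
\hline
3 & $5/6$ & $2/3$    & 1.298 & 1.200 & 1.126 & unavoidable\\
4 & $1/4$ & $11/156$ & 1.200 & 1.292 & 1.402 & avoidable\\
\end{tabular}
\end{ruledtabular}
\end{table}

\end{document}
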